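# Collapsed Configurations and the Peg Problem for Five Points on a Sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a smoothly embedded 2-sphere in $\mathbb R^3$ and five points of a round sphere such that no similar copy of the five points lies on the surface. The construction also gives such a set of $d+2$ points in $\mathbb R^d$ for every $d\ge3$. Thus the Greene–Lobb theorem on cyclic quadrilaterals has no analogue in any higher dimension, and Gromov's theorem on inscribed simplices cannot be extended by a single point outside the plane. The examples persist when both the sphere and the points are perturbed.

## 1. Introduction

Given five points on a round sphere and a smoothly embedded 2-sphere $\Sigma\subset\mathbb R^3$, must some similar copy of the five points lie on $\Sigma$? We call such a copy *inscribed*, and we allow similarities to reverse orientation. The same question can be asked for $d+2$ cospherical points and an embedded $(d-1)$-sphere in $\mathbb R^d$. The points have to be cospherical because $\Sigma$ might be round.

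For $d=2$ this is a conjecture of Makeev [7], proved for convex curves by Akopyan and Avvakumov [1] and for all smooth Jordan curves by Greene and Lobb [4]. With one point fewer, the answer is yes in every dimension: Gromov [5] showed that every nondegenerate $d$-simplex can be inscribed in every $C^1$ embedded $(d-1)$-sphere in $\mathbb R^d$ (see also [3]). So $d+2$ points are the first case in doubt, and we know of no published answer for any $d\ge3$. A parameter count is encouraging, since five points impose five conditions on the seven-dimensional group of similarities of $\mathbb R^3$.

We show that the answer is no for every $d\ge3$ (Theorem 15).

The method starts at the boundary of configuration space. We take the two poles of a sphere and a small regular simplex around one of them, and let the simplex collapse. Inscribed copies then converge to a chord of $\Sigma$, normal at one end, whose length is determined by the mean curvature there. It suffices to build a sphere with no such chord. A thin round torus has none, but the obvious ways of closing off a thin tube create them. We close off the tube with a flat plate surrounded by a rim, so that it resembles a leaf on a stalk.

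There are three obstacles. First, some normals of the rim run along the plate. We flatten the rim where these normals start, which works provided the part of the rim they hit is much smaller than the part they leave. Second, the size of the rim cannot decrease in both directions along a double normal of the plate. We arrange that there are only two double normals, hide one end of the first inside the stalk, and put a slight dent at one end of the second. Third, some normals run along the stalk. They come from a tiny patch, which we reshape by a birth and death of critical points on a circle.

Our spheres are far from convex, and our configurations are nearly degenerate. We do not address convex surfaces, nor decide which individual configurations can always be inscribed.

## 2. Collapsed Configurations and Normal Chords

This section reduces the problem in every dimension to a construction in $\mathbb R^3$. We write $e$ for the first coordinate vector.

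**Definition 1.** Let $K\subset\mathbb R^d$ be a closed region with smooth boundary. Let $n$ be the inward unit normal, and let $h$ be the sum of the principal curvatures, positive for a ball. A *chord* of $K$ is a pair $(p,t)\in\partial K\times\mathbb R$ whose *endpoint* $p+tn(p)$ lies in $K$. Its *weight* is $h(p)t$.

We allow $t<0$, and the segment from $p$ to the endpoint may leave $K$.

**Definition 2.** Let $w_1,\dots,w_d$ be unit vectors forming a regular simplex centered at the origin of $e^\perp$. For $0<\theta<\pi/2$, put
$$X_\theta=\{e,-e\}\cup\{e\cos\theta+w_i\sin\theta:1\le i\le d\}\subset S^{d-1}.$$

These $d+2$ points are in *general position*: no $d+1$ of them lie in a hyperplane.

**Proposition 3.** *If $K$ is compact and has no chord of weight $2(d-1)$, then $X_\theta$ cannot be inscribed in $\partial K$ for any sufficiently small $\theta$.*

*Proof.* Suppose there are inscribed copies for a sequence $\theta\to0$. Each consists of points
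$$p,\qquad p+2rb,\qquad p_i=p+r(1-\cos\theta)b+r\sin\theta\,w_i,$$
where $r$ is bounded, $b$ is a unit vector, and the $w_i$ now form a regular simplex in $b^\perp$. Let $f$ be the signed distance to $\partial K$, negative inside. Taylor's formula at $p$ gives
$$0=-\langle n,p_i-p\rangle+\tfrac12D^2f(p_i-p,p_i-p)+O(r^3\theta^3).$$
Dividing by $r\theta$ shows that $\langle n,w_i\rangle=O(\theta)$, so $b=\pm n+O(\theta)$.

Now average over $i$. The mean of $w_i$ is zero, and the mean of $w_i\otimes w_i$ is $1/(d-1)$ times the identity of $b^\perp$. Dividing by $r\theta^2/2$ gives
$$\langle n,b\rangle=\frac{r\,h(p)}{d-1}+O(\theta).$$
A subsequence of $(p,\pm2r)$ therefore converges to a chord of weight $2(d-1)$. ∎

We use coordinates $(x,y,z)$ on $\mathbb R^3$.

**Definition 4.** A *cap* is a closed region $K\subset\mathbb R^3$, with smooth boundary diffeomorphic to $\mathbb R^2$, which outside a compact set is a round solid cylinder about the positive $x$-axis. It is *$T$-free* if no chord has weight $T$ and $h\ne0$ wherever $n=\pm e$.

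**Proposition 5.** *Let $d\ge3$ and $T=2(d-1)$. If there is a $T$-free cap, then some smoothly embedded $(d-1)$-sphere in $\mathbb R^d$ bounds a compact region with no chord of weight $T$.*

*Proof.* For large $L$, set
$$K_L=\{(w,y,z)\in\mathbb R^{d-2}\times\mathbb R^2:(L-|w|,y,z)\in K\}.$$
Its boundary is smooth at $w=0$ because $K$ is cylindrical there. It is the standard union of $S^{d-3}\times D^2$ and $D^{d-2}\times S^1$, and hence a sphere. For $d=3$ we have joined $K$ to its mirror image.

Each normal line stays in a 3-space $\mathbb Rw\times\mathbb R^2$. This space meets $K_L$ in a copy of $K\cap\{x\le L\}$ and its mirror image. The curvature is
$$h_L=h+(d-3)\langle n,e\rangle/|w|.$$
Chords starting far out on the cylinder have weight at most 2.

If chords $(p,t)$ of weight $T$ exist for a sequence $L\to\infty$, we may therefore assume that the corresponding points of $\partial K$ converge. If $t$ stays bounded, we obtain a chord of $K$ of weight $T$. If $|t|\to\infty$, the limit point has $h=0$. It also has $n=\pm e$, because $K$ lies within a bounded distance of the axis. Both possibilities are excluded. ∎

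Our cap will first be built with *creases*. These are finitely many disjoint closed curves, near each of which $K$ is the union of two smooth regions with transverse boundaries. The *fan* at a crease point consists of the unit vectors that are nonnegative combinations of the two outward normals.

**Lemma 6.** *Suppose a cap with creases satisfies the two conditions for being $T$-free at its smooth points. Suppose also that, at every crease point:*

1. *for either face, every chord with $t>0$ has weight less than $T$;*
2. *the outward normals make an acute angle, the fan contains neither $e$ nor $-e$, and each ray in a direction of the fan meets $K$ only at its initial point.*

*Then there is a smooth $T$-free cap.*

*Proof.* We use the usual regularized minimum. Near a crease, $K=\{\min(f_1,f_2)\le0\}$ for signed distance functions $f_i$. Choose a smooth function $\rho$ equal to $|s|/2$ for $|s|\ge1$, with $\rho''>0$ on $(-1,1)$. Replace the minimum by
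$$f=\tfrac12(f_1+f_2)-\delta\rho\big((f_1-f_2)/\delta\big).$$
For some $\mu\in[0,1]$ we have $\nabla f=\mu\nabla f_1+(1-\mu)\nabla f_2$ and
$$D^2f=\mu D^2f_1+(1-\mu)D^2f_2-\frac{\rho''}{\delta}(\nabla f_1-\nabla f_2)^{\otimes2}.$$

Suppose $T$-freeness fails along a sequence $\delta\to0$. The limit argument in Proposition 5 shows that the offending points approach a crease. We may assume their outward normals converge to a vector in the fan. By (2), the failure must then be a chord with $ht=T$.

Along the outward normal ray, both $f_i$ increase for a uniform distance, and so does $f$. Beyond that distance the ray misses the region, by (2). Hence $t>0$ and $h>0$.

The tangential part of $\nabla f_1-\nabla f_2$ is bounded away from zero, so $h>0$ forces $\rho''\to0$. After passing to a subsequence, $\mu$ tends to 0 or 1. Thus $n$ tends to the normal of one face, and $\limsup h$ is at most the curvature of that face. This normal is not $\pm e$, so $t$ is bounded. The limit is a chord of that face with $t>0$ and weight at least $T$, contrary to (1). ∎

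## 3. Special Constructions in the Plane

We need three planar objects: a function whose graph will be the patch, a cross-section for the rim, and an outline for the plate.

**Lemma 7.** *Let $T\ge4$. Let $Q$ be a positive definite quadratic form on $\mathbb R^2$ whose larger eigenvalue is less than three times the smaller, and let $M>\Delta Q$. There is a smooth function $v$, equal to $Q$ outside a compact subset of the open unit disk, such that $\Delta v<M$ and no point $\xi$ satisfies*
$$\Delta v(\xi)\ge0,\qquad T\,\nabla v(\xi)=\Delta v(\xi)\,\xi.\tag{1}$$

*Proof.* Having no solution of (1) is unaffected by dilating the plane, adding a constant to $v$, or multiplying $v$ by a positive constant. In coordinates $\xi=\exp(\rho)(\cos\sigma,\sin\sigma)$, a nonzero solution satisfies
$$v_\sigma=0,\qquad v_\rho\ge0,\qquad v_{\rho\rho}+v_{\sigma\sigma}=Tv_\rho.\tag{2}$$

We first construct a family $W(\tau,\sigma)$, $0\le\tau\le5$, of functions on the circle. At each critical point, meaning $W_\sigma=0$, one of the following will hold:

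- (a) $W_\tau>0$;
- (b) $W_{\sigma\sigma}\ne0$;
- (c) $W_\tau<0$, and $W_{\sigma\sigma}\le0$ at all critical points nearby in $(\tau,\sigma)$.

Identify the circle with $\mathbb R/5\mathbb Z$. Choose smooth functions $F_1,\dots,F_4$ whose derivatives have the following signs.

| | $(0,1)$ | $(1,2)$ | $(2,3)$ | $(3,4)$ | $(4,5)$ |
|---|---|---|---|---|---|
| $F_1'$ | $+$ | $-$ | $-$ | $-$ | $0$ |
| $F_2'$ | $+$ | $-$ | $+$ | $-$ | $0$ |
| $F_3'$ | $0$ | $-$ | $+$ | $-$ | $0$ |
| $F_4'$ | $-$ | $-$ | $+$ | $-$ | $-$ |

Each function is to vanish on the closure of its intervals marked 0, and all its other critical points are to be nondegenerate. We also require $F_2>F_1$ on $(0,4)$. Put $F_0=F_5=0$.

Let $\chi$ increase from 0 to 1 on $[0,1]$, with $\chi'>0$ inside and all derivatives zero at the ends. For $j\le\tau\le j+1$, set
$$W=c(\tau)+(1-\chi(\tau-j))F_j+\chi(\tau-j)F_{j+1}.$$
Here $c'$ is a small negative constant on $[0,4]$, and $c'(5)>0$.

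Condition (c) holds at every point for $\tau=0$, on $[4,5]$ for $\tau\le3$, and on $[0,1]$ for $\tau=3$. Condition (a) holds for $\tau=5$. All remaining critical points are nondegenerate, except possibly those with $\sigma\in[1,3]$ and $\tau$ in a compact subinterval of $(1,2)$. There $W_\tau=c'+\chi'(F_2-F_1)$, so (a) holds if $|c'|$ is small enough.

Now put $v=W(-\rho/L,\sigma)$. For large $L$ there is no solution of (2). Otherwise we would have critical points with
$$W_\tau\le0,\qquad W_{\sigma\sigma}+L^{-2}W_{\tau\tau}=-TL^{-1}W_\tau$$
along a sequence $L\to\infty$. A limit point satisfies neither (a) nor (b), so it satisfies (c). But then the left side is at most $O(L^{-2})$, while the right side is at least a positive multiple of $L^{-1}$.

Extend $v$ inward as a radial function with $v_\rho<0$, equal to a constant minus $|\xi|^2$ near the origin. Extend it outward radially, with $v_\rho>0$ and with $v_{\rho\rho}/v_\rho$ increasing from 0 to 2 and then staying equal to 2. Neither extension creates a solution of (1). After normalizing, we have $v=b|\xi|^2$ outside the unit disk, with $0<4b<\Delta Q$, and $\Delta v<M$ everywhere.

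Finally, interpolate linearly from $b|\xi|^2$ to $Q$, using the parameter $\chi(L^{-1}\log|\xi|)$ with a new large $L$. Each intermediate form has Laplacian at most $\Delta Q$, and less than four times its smaller Hessian eigenvalue. Varying the parameter changes the gradient by $O(|\xi|/L)$ and the Laplacian by $O(1/L)$. Hence $T\langle\nabla v,\xi\rangle>|\xi|^2\Delta v$ and $\Delta v<M$ for $|\xi|\ge1$. Replacing $v$ by $r^{-2}v(r\xi)$ for large $r$ finishes the proof. ∎

The cross-section is a teardrop with a flattened nose.

**Lemma 8.** *There is a compact convex set $B$ in the $(u,z)$-plane, symmetric in $z$, with the following properties.*

1. *$B$ lies in $[0,2.5]\times[-1,1]$ and contains the disk of radius $0.9$ about $(1,0)$.*
2. *Its boundary is smooth off the $u$-axis. Near the nose $(0,0)$ it is a graph $u=\frac25c|z|^{5/2}$ with $c\ge10$. Near its other point on the axis, the tail, it consists of two segments of slopes $\pm1$.*
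3. *Let $b\in\partial B$ differ from the nose, with inward normal $m$ and curvature $k$, taken one-sidedly at the tail. Then $kt\le3.7$ whenever $b+tm$ lies in*
$$B^+=B\cup\{z=0\}\cup\{u\le1,\ |z|\le1/10\}.$$

*Proof.* Start with the unit circle about $(1,0)$. On its upper rear arc, let the curvature drop smoothly to zero over a very short distance as the slope reaches $-1$, and continue straight to the axis. Reflect this change to the lower half.

Near the origin the circle is a graph with $u'=zg$, where $g=(1-z^2)^{-1/2}$. Change $g$ for $|z|<1/100$ so that $0\le zg'\le g/2$ there, with $zg'=g/2$ near zero. Then $g=c|z|^{1/2}$ near zero, with $c\ge10$. Integrate inward to obtain the new graph, and translate its nose to the origin.

The resulting set has diameter at most $2.43$ and curvature at most $1.51$. From the front half, an inward normal reaches the axis at a distance at most $3/(2k)$. It can meet the rest of $B^+$ only within distance $2.43$, and $1.51\cdot2.43<3.7$. On the rear half, $k\le1$ and $|m_z|\ge1/\sqrt2$, so $t\le2\sqrt2$. ∎

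The outline comes with a function $a$ that will govern the size of the rim.

**Lemma 9.** *For every sufficiently small $\alpha>0$ there is a convex closed curve $\gamma$ in the $(x,y)$-plane, symmetric about the $x$-axis, as follows. It meets the negative axis at $P$ and the positive axis at $Z$, and passes through $N=(0,-1)$. It is smooth except at $Z$, where two segments meet with normals at angle $\alpha$ to the axis. Let $\Lambda$ be the ray from $Z$ in direction $e$. Counting both one-sided normals at $Z$:*

1. *The diameter is less than $2.1$ and $|Z-P|>2$. The curvature is at most $1.02$, and at $P$ it is at least $0.98$.*
2. *Only the inward normal ray from $P$ has direction $e$ or meets $\Lambda$ at positive distance.*
3. *All normal lines of some open arc $\Gamma$ about $(0,1)$ pass through $N$.*
4. *There is a smooth function $a:\mathbb R^2\to[2,\infty)$, constant near $P$, near $\Lambda$, and outside a compact set, such that $a(q')>6a(q)$ whenever $q\in\gamma\setminus\Gamma$ and a normal line at $q$ meets $\gamma$ again at $q'$.*

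*Proof.* Choose a smooth, odd, $\pi$-periodic function $f$ with $f(\phi)=\sin\phi$ near zero, $f'\ge-1/100$, and
$$0<f(\phi)\le\min(\sin\phi,1/100)\qquad(0<\phi<\pi/2).$$
Put $S(\phi)=1+\int_0^\phi f$, $m=(\sin\phi,\cos\phi)$, and $E=Sm+S'm'$. The curve $E$ has support function $S$ and radius of curvature $S+f'\ge0.99$. It is symmetric about both axes. Since $S<1.016$ and $f'(\pi/2)\le0$, it satisfies the bounds in (1). Near $\phi=0$ we have $E=N+2m$, which gives $\Gamma$.

Let $\ell\in[0,\pi/2]$ be the angle between a normal line and the $x$-axis. For $0<\phi<\pi/2$, the normal line at $E(\phi)$ is $\langle q,m'(\phi)\rangle=f(\phi)$. The left side equals $\sin\phi$ at $N$ and $-f(\phi)$ at $-E(\phi)$. So the line meets the short arc between these points, and not at $-E(\phi)$. By symmetry, $\ell(q')>\ell(q)$ along every normal of $E$ except the two axes.

Replace the arc about $E(\pi/2)$ on which $\ell<\alpha$ by its two tangent segments, which meet at $Z$. A normal that used to end on the removed arc now ends where $\ell=\alpha$, so it still increases $\ell$. The same is now true of the normal from $P$. The normals of the upper segment have the form $\langle q,m'(\phi)\rangle=b$, with $\phi=\pi/2-\alpha$. For small $\alpha$ we have $f(\phi)\le b<\sin\phi$, so the previous argument applies to them too. Apart from those at $P$ and $Z$, all normal lines cross the axis inside the curve. This proves (2).

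Add to $\ell$ a nonnegative bump supported in $\Gamma$ and positive at $(0,1)$. The new function increases strictly along every normal starting outside $\Gamma$, including the one from $N$. By compactness, the increase has a positive lower bound. Approximate this function by a nonnegative smooth function $\tilde\ell$ on the plane that is constant in the required places. Then $a=2\exp(M\tilde\ell)$ satisfies (4) for large $M$.

Finally, smooth the two junctions between $E$ and the segments by letting the curvature drop to zero over very short arcs. This $C^1$-small change preserves all the conclusions. ∎

## 4. Caps without Forbidden Chords

**Theorem 10.** *For every $T\ge4$ there is a $T$-free cap.*

We describe the cap and then check its chords in four lemmas.

### 4.1. The construction

Fix $B$ and $c$ from Lemma 8. Fix $\zeta>0$ with $c\sqrt\zeta\le1/100$, so small that the formula for the nose holds for $|z|\le\zeta$.

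Choose a smooth even function $G$ with
$$G=\tfrac12\text{ near }0,\qquad G(\xi)=c|\xi|^{1/2}\text{ for }|\xi|\ge1,\qquad0\le\xi G'\le G/2.$$
Let $Y'=\xi G$, with $Y=\frac25c|\xi|^{5/2}$ for $|\xi|\ge1$. For small $R$, obtain the convex set $B_R$ from $RB$ by replacing its nose with the smooth graph
$$u=R^6Y(z/R^3),\qquad|z|\le\zeta R.\tag{3}$$
This changes $RB$ only where $|z|\le R^3$.

The angle $\alpha$ will be fixed in Lemma 11. Take $\gamma$ and $a$ from Lemma 9, and let $\varepsilon\to0$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$ independent of $\varepsilon$.

**The size of the rim.** Put $A=\max a$ and $\eta=\varepsilon^{4A}$. Choose a smooth function $b\ge0$ on the plane that vanishes only at $N$, equals $|q-N|^2$ near $N$, and equals 1 outside a small neighborhood of $N$. Set
$$\omega=(b+\eta^2)^{1/2},\qquad R=\varepsilon^a\omega,\qquad\lambda=\omega/\log(1/\varepsilon).$$
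Then
$$R\ge\varepsilon^{5A},\qquad R/\lambda=o(1),\qquad|\nabla R|\lesssim R/\lambda,\qquad|D^2R|\lesssim R/\lambda^2.\tag{4}$$
The function $R$ has constant values $R_P$ near $P$ and $R_Z$ near $\Lambda$. By Lemma 9(4), $R_Z=o(R_P^4)$.

**The curve.** We change $\gamma$ in two places. First, round the corner convexly and symmetrically within distance $R_Z/100$ of $Z$. We can do this with $\kappa\le C\alpha/R_Z$ and $|\kappa'|\le C\alpha/R_Z^2$, where $C$ is absolute.

Second, write $\gamma$ near $N$ as a graph over the $x$-axis. Subtract $\varepsilon\psi(x)$ times a fixed cutoff equal to 1 near zero, where
$$\psi(0)=\psi'(0)=0,\qquad\psi''=(x^2+\eta^2)^{-1/2}.$$
This is the *dent*. It fixes $N$, and it is $C^1$-small because $|\psi'|\lesssim\log(1/\varepsilon)$.

Let $\gamma_\varepsilon(s)$ be the resulting curve, parametrized by arclength, with inward normal $\nu$ and curvature $\kappa$. Off the rounded corner,
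$$\kappa\le1.03,\qquad|\kappa|\lesssim1/\lambda,\qquad|\kappa'|\lesssim1/\lambda^2,\qquad\kappa\le C-c_1\varepsilon/\omega,\tag{5}$$
with $c_1>0$.

**The region.** Let $K$ be the union of three pieces, where $e_z=(0,0,1)$:

- the *rim*, consisting of the points $\gamma_\varepsilon(s)+u\nu(s)+ze_z$ with $(u,z)\in B_{R(\gamma_\varepsilon(s))}$;
- the *plate*, the product of $[-\varepsilon^{16A},\varepsilon^{16A}]$ and the plane region enclosed by $\gamma_\varepsilon+R\nu$;
- the *stalk*, the solid cylinder of radius $R_Z/10$ about the ray from $Z-R_Ze$ in direction $e$.

For small $\alpha$ and $\varepsilon$, the rim is an embedded solid torus. It contains the edge of the plate and the end of the stalk in its interior. The rim and plate together are bounded by a 2-sphere, and the stalk replaces a disk of this sphere with a cylindrical end. So $K$ is a cap with three creases: two where the plate enters the tail of the rim, and one where the stalk leaves the nose.

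**The patch.** Near $P$, on a scale comparable to $R_P^3$, the nose is a graph
$$x=x_0+\tfrac12(\kappa(P)+o(1))y^2+\tfrac14z^2+O(|(y,z)|^3),$$
with uniformly bounded third derivatives. Apply Lemma 7 with $Q=\frac12\kappa(P)y^2+\frac14z^2$ and $M=1.6$. Put $\delta=R_P^4$, and add $\delta^2(v-Q)((y,z)/\delta)$ to this graph. We call the part over $|(y,z)|<\delta$ the *patch*, and continue to write $K$ for the region.

A point of $\partial K$ on the rim and outside the patch is *flat* if it lies on the graph (3), and *steep* otherwise. Both terms include crease points, with the normal and curvature of the rim.

### 4.2. Short chords

**Lemma 11.** *If $\alpha$, and then $\varepsilon$, are sufficiently small, every chord from a steep point has weight less than 4. Moreover, the two creases of the plate satisfy Lemma 6(2).*

*Proof.* Consider the section at $\gamma_\varepsilon(s)$. Use the frame $(\gamma_\varepsilon',\nu,e_z)$ there and rescale by $1/R$. On any fixed ball, the map
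$$(s',u,z)\longmapsto\gamma_\varepsilon(s')+R(\gamma_\varepsilon(s'))\,(u\nu(s')+ze_z),$$
with $s'-s$ also rescaled, is within $C\alpha+o(1)$ of the identity in $C^2$. This follows from (4), (5), and the bounds at the corner. The constant $C$ depends only on the ball.

Thus the normal and curvature at a steep point are within $C\alpha+o(1)$ of those of $\mathbb R\times\partial B$. Within the ball, $K$ lies in a $(C\alpha+o(1))$-neighborhood of $\mathbb R\times B^+$.

The vertical component of a steep normal is bounded away from zero by a constant depending only on $B$ and $\zeta$. Also, $K\subset\{|z|\le2R(x,y)\}$ and $|\nabla R|=o(1)$. So the normal line can meet $K$ only in a rescaled ball of fixed radius. By compactness and Lemma 8(3), all weights are less than 4 once $C\alpha+o(1)$ is small enough.

At the upper crease, one outward normal is vertical and the other makes an angle close to $\pi/4$ with it. A ray in the fan leaves the plate at once, and again can meet $K$ only in the fixed ball. In the coordinates given by the map above, $u+z$ increases strictly along the ray. It starts at the maximum of $u+z$ on $B$, which exceeds 2, whereas $u+z\le1.1$ on the strip in $B^+$. So the ray meets neither the rim nor the stalk. The lower crease is symmetric. ∎

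We now fix $\alpha$. The remaining lemmas hold for sufficiently small $\varepsilon$.

**Lemma 12.** *Chords from the stalk have weight at most 2, and its crease satisfies Lemma 6(2).*

*Proof.* Let $D$ be the convex wedge bounded by the two edge lines at $Z$, with its corner rounded as above. Let $u=U(z)$ describe the front half of $\partial B_{R_Z}$. Let $C_Z$ consist of the points $(q,z)$ with $|z|\le R_Z$ for which the inward signed distance of $q$ from $\partial D$ is at least $U(z)$.

This set is convex, so it has the form $x\le\Phi(y,z)$ with $\Phi$ concave. In a fixed neighborhood of $Z$, it contains the rim and plate, and the graph of $\Phi$ is the front of the rim. Outside that neighborhood, the rim and plate lie a fixed distance to the left of $Z$.

The function $\Phi$ is even, and its values on the circle of radius $R_Z/10$ are less than $\Phi(0)$. By concavity, its radial derivative is negative on that circle, and it keeps decreasing beyond it. A normal line of the stalk therefore meets $K$ in just one diameter of the stalk, which gives weights at most 2.

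The negative radial derivative also shows that the two outward normals at the crease make an acute angle and have positive radial components. A ray in the fan thus leaves the supporting half-spaces of both $C_Z$ and the stalk. Its direction is not $\pm e$. Since $x$ does not decrease along it, it misses the rest of $K$ as well. ∎

### 4.3. Chords across the plate

**Lemma 13.** *Every chord from a flat point has weight less than 4. Outside the dent, $h>0$ at flat points.*

*Proof.* The part of the graph (3) over the rounded corner is hidden inside the stalk, so (5) applies at every flat point. Write the surface as
$$F(s,z)=\gamma_\varepsilon(s)+u(s,z)\nu(s)+ze_z.$$
Put $\xi=z/R^3$, $g=G(\xi)$, and $\mu=|z|+R^3$. Then
$$u_z=zg,\qquad g\le u_{zz}\le\tfrac32g,\qquad g\ge\tfrac12,\qquad gR\le\tfrac1{100}+o(1).\tag{6}$$
Since $|Y(\xi)|\lesssim(1+|\xi|)^2G(\xi)$, differentiating (3) and using (4) gives
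$$|u|\lesssim\mu^2g,\qquad|u_s|\lesssim\frac{\mu^2g}{\lambda},\qquad|u_{ss}|\lesssim\frac{\mu^2g}{\lambda^2},\qquad|u_{sz}|\lesssim\frac{\mu g}{\lambda}.\tag{7}$$
Note that $\mu/\lambda=o(1)$ and $\mu g\le1$.

With $\beta=u_s/(1-\kappa u)$, an inward normal vector is
$$V=\nu-\beta\gamma_\varepsilon'-zg\,e_z.$$
We compute
$$\begin{aligned}
\langle F_{ss},V\rangle&=(1-\kappa u)\kappa+u_{ss}+\beta(\kappa'u+2\kappa u_s)=(1+o(1))\kappa+o(g),\\
\langle F_{sz},V\rangle&=u_{sz}+\beta\kappa u_z=o(g),\\
\langle F_{zz},V\rangle&=u_{zz}.
\end{aligned}$$
The first fundamental form is $\operatorname{diag}(1,1+u_z^2)+o(1)$. Hence
$$|V|h=(1+o(1))\kappa+\frac{u_{zz}}{1+u_z^2}+o(g).\tag{8}$$
In particular, $h>0$ wherever $\kappa\ge0$.

Suppose there are chords of weight at least 4 along a sequence $\varepsilon\to0$. Write the endpoint as $F+\ell V$, so that the weight is $|V|h\ell$. After passing to a subsequence, $q=\gamma_\varepsilon(s)$ converges to a point $q_\infty\in\gamma$, and $\nu$ converges to a normal there.

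By (4)–(8), we have $|V||h|R<1/50$, so $|\ell|\ge200R$. There is a fixed $\ell_0>0$ such that, for $200R\le|\ell|\le\ell_0$, the horizontal projection of $F+\ell V$ is at least $|\ell|/2$ from $\gamma_\varepsilon$. The nearby rim has width at most $3R+o(|\ell|)$. So if the endpoint is in the rim, then $|\ell|>\ell_0$, and the endpoint converges to the other intersection of $\gamma$ with the limiting normal line.

If $\ell<0$, then $h<0$ and $q$ is in the dent. But the outward ray from there, beyond distance $200R$, misses all three pieces of $K$. Thus $\ell>0$.

If $g\ell\le1.1$, then $\ell\le2.2$, and (8) bounds the weight by
$$1.03\cdot2.2+1.5\cdot1.1+o(1)<4.$$
Hence $g\ell>1.1$. The endpoint has height $z(1-g\ell)$. Writing $H$ for the absolute value of this height, we obtain
$$|z|\le10H,\qquad|z|g\ell\le11H.\tag{9}$$

Suppose first that the endpoint is in the stalk. Inward rays starting near $Z$ move away from the stalk, so Lemma 9(2) gives $q_\infty=P$. There $\beta=0$ and $\ell\ge2-o(1)$. If the starting point has transverse coordinates $(y,z)$, the endpoint has second coordinate
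$$y\big(1-(\kappa(P)+o(1))\ell\big).$$
Since $\kappa(P)\ge0.98$, this and (9) give $|(y,z)|\lesssim R_Z=o(\delta)$. The starting point is then in the patch, a contradiction.

The endpoint is therefore in the plate or the rim, and $\ell<2.15$. Now $g\ell>1.1$ forces $g>1/2$. Since $G=1/2$ near zero, it follows that
$$|z|\gtrsim R^3,\qquad g^2\lesssim|\xi|.\tag{10}$$
An endpoint in the plate would have $H\le\varepsilon^{16A}=o(R^3)$, contradicting (9). So the endpoint is in the section of the rim at some $q^*\in\gamma_\varepsilon$. As $\ell>\ell_0$, (9) gives
$$|z|g\lesssim R(q^*).\tag{11}$$

*Case 1: $q_\infty\in\Gamma$.* The normal line of $\gamma_\varepsilon$ at $q$ passes exactly through $N$, and crosses the curve transversely there. The projection of our chord deviates from this line by $O(|\beta|)$. Thus
$$|q^*-N|\lesssim|\beta|+R(q^*).$$
Also $R(q^*)\lesssim\varepsilon^2(|q^*-N|+\eta)$, and so $R(q^*)\lesssim|\beta|+\eta$. By (7) and (10), $\beta=o(|z|g)$. Now (11) gives $|z|\lesssim\eta=\varepsilon^{4A}$. Since $R\gtrsim\varepsilon^A$ on $\Gamma$, this contradicts (10).

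*Case 2: $q_\infty\notin\Gamma$.* By Lemma 9(4), eventually $a(q^*)>6a(q)$. Combining (10) and (11), and evaluating $\omega$ at $q$, we find
$$g^3\lesssim|\xi|g\lesssim\frac{R(q^*)}{R^3}\lesssim\frac{\varepsilon^{3a(q)}}{\omega^3}\le\frac{\varepsilon^6}{\omega^3}.$$
Thus $\frac12\le g\lesssim\varepsilon^2/\omega$. It follows that $\varepsilon/\omega\to\infty$ and $g=o(\varepsilon/\omega)$. The last inequality of (5), together with (8), now gives $h<0$. This contradicts the positivity of the weight. ∎

### 4.4. Chords along the stalk

**Lemma 14.** *No chord from the patch has weight $T$, and no point of the patch has both $n=\pm e$ and $h=0$.*

*Proof.* At the point over $(y,z)=\delta\xi$, where now $\xi\in\mathbb R^2$ and $|\xi|<1$, we have
$$h=\Delta v(\xi)+o(1),\qquad n=\big(1+o(1),\,-\delta(\nabla v(\xi)+o(1))\big).$$
Suppose $ht=T$ along a sequence $\varepsilon\to0$. Since $h$ is bounded, $|t|$ is bounded away from zero. For $t<0$ the endpoint would lie to the left of $K$. So $0<h<1.6$ and $t>2.5$, which puts the endpoint in the stalk. Therefore
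$$\big|\xi-t(\nabla v(\xi)+o(1))\big|\le R_Z/\delta=o(1).$$
Multiplying by $h$ and passing to a limit gives a solution of (1). Likewise, points with $n=\pm e$ and $h=0$ would converge to a point with $\nabla v=0$ and $\Delta v=0$, which also solves (1). Both contradict Lemma 7. ∎

*Proof of Theorem 10.* The faces of the plate have vertical normals and $h=0$. By this and Lemmas 11–14, no chord from a smooth point has weight $T$. Only flat points outside the dent and points of the patch can have $n=\pm e$, and $h\ne0$ at all such points. At the creases, the chords of both faces have weight less than 4, and Lemmas 11 and 12 give the condition on the fans. Lemma 6 completes the proof. ∎

## 5. Applications

### 5.1. The peg problem for $d+2$ points

**Theorem 15.** *For every $d\ge3$ there are a $C^\infty$ embedded $(d-1)$-sphere $\Sigma\subset\mathbb R^d$ and a number $\theta_0>0$ such that, for $0<\theta<\theta_0$, no similar copy of the $d+2$ cospherical points $X_\theta$ lies on $\Sigma$.*

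*Proof.* Apply Theorem 10 with $T=2(d-1)$, then Proposition 5, then Proposition 3. ∎

In $\mathbb R^3$, the five points are the vertices of a triangular bipyramid, and the surface consists of two leaves joined by a long stalk.

The closest precedent for our reduction is due to Karasev [6]. To disprove a conjecture of Makeev about functions on $S^2$, he collapsed three of four points, kept the fourth antipodal, and excluded the resulting second-order condition. He also showed that the collapsed form of the planar quadrilateral problem, which concerns osculating circles, always has a solution on a $C^2$ convex curve. Proposition 3 uses the same idea, with the classical mean curvature sphere in place of the osculating circle.

### 5.2. Stability and the number of points

The next argument is the boundary-disjointness argument that Cantarella, Denne and McCleary [2, 3] use in compactified configuration spaces. It says that a configuration spanning $\mathbb R^d$ cannot shrink to a point on a smooth hypersurface.

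**Proposition 16.** *Fix $\Sigma$ and $X_\theta$ as in Theorem 15. No configuration sufficiently close to $X_\theta$ can be inscribed in a sphere sufficiently $C^1$-close to $\Sigma$. In particular, there are real-analytic spheres that omit a nonempty open set of cospherical $(d+2)$-point configurations.*

*Proof.* Suppose $\Sigma_j\to\Sigma$ in $C^1$, and that $\Sigma_j$ contains a similar copy of $X_j\to X_\theta$. The copies are bounded in size. If their sizes tend to zero along a subsequence, then the directions between their points converge into one tangent hyperplane of $\Sigma$. This is impossible because $X_\theta$ spans $\mathbb R^d$. So a subsequence converges to an inscribed copy of $X_\theta$, a contradiction. ∎

**Corollary 17.** *Let $d\ge2$ and $m\ge d+1$. Every set of $m$ cospherical points in general position in $\mathbb R^d$ can be inscribed in every smoothly embedded $(d-1)$-sphere if and only if $m=d+1$ or $(d,m)=(2,4)$.*

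*Proof.* The positive cases are the theorems of Gromov [5] and of Greene and Lobb [4] stated in the introduction. For $d=2$ and $m\ge5$, a noncircular ellipse meets every circle in at most four points. For $d\ge3$ and $m\ge d+2$, add generic points of $S^{d-1}$ to $X_\theta$ and apply Theorem 15. ∎

## 6. Future Directions

The most natural remaining question is whether every smooth *convex* surface in $\mathbb R^3$ inscribes every five cospherical points. Our construction uses concavity at the dent, at the creases, and in the patch, and we do not see how to avoid it.

It would also be interesting to know which five-point sets can be inscribed in every smooth 2-sphere. By Proposition 16 they are not dense among cospherical sets, but our argument gives no useful estimate for $\theta_0$ and says nothing about well-separated points.
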